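\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\bf A short proof of the stability of the composite wave in the outflow problem for the compressible Navier-Stokes-Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yao and Zhu proved that a weak boundary layer, possibly degenerate, superposed with a 3-rarefaction wave of arbitrary strength is asymptotically stable in the outflow problem for the non-isentropic Navier-Stokes-Maxwell equations. We give a shorter, self-contained proof. One pointwise inequality gives the sign of the fluid terms produced by both waves, one function bounds all the errors of the profile, and one identity controls all first derivatives of the electromagnetic field. No stability estimate for the Navier-Stokes equations is imported. The proof also allows a wider range of the dielectric constant.
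\end{abstract}

\tableofcontents

\section{Introduction}

A conducting gas moving through an electromagnetic field carries a current, which acts back on the gas through the Lorentz force and Joule heating. For a viscous, heat-conducting polytropic gas on the half line $\mathbb{R}_+$, this is described by the Navier-Stokes-Maxwell equations
\begin{equation}\label{NSM}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&\rho(u_t+uu_x)+p_x=\mu u_{xx}-Jb,\\
&c_v\rho(\theta_t+u\theta_x)+pu_x=\kappa\theta_{xx}+\mu u_x^2+J^2,\\
&\varepsilon E_t-b_x+J=0,\qquad b_t-E_x=0 .
\end{aligned}\right.
\end{equation}
The fluid state $U=(\rho,u,\theta)$ consists of the density $\rho>0$, the velocity $u$ and the temperature $\theta>0$. The electric and magnetic fields are $E$ and $b$, and
\[
J=E+ub,\qquad p=R\rho\theta,\qquad c_v=R/(\gamma-1).
\]
The constants $R,\mu,\kappa,\gamma-1$ and the dielectric constant $\varepsilon$ are positive. In the outflow problem one prescribes
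\begin{align}
&(U,E,b)(x,0)=(U_0,E_0,b_0)(x)\to(U_+,0,0)\quad\text{as }x\to\infty,\label{IC}\\
&(u,\theta,\sqrt{\varepsilon}E-b)(0,t)=(u_-,\theta_-,0),\qquad u_-<0 .\label{BC}
\end{align}
The initial data are always assumed to satisfy \eqref{BC}.

We first recall what is known when $E=b=0$. Matsumura \cite{Mat} classified the expected asymptotic states of isentropic flow on the half line. They include stationary solutions, called boundary layers, whose stability under outflow was proved in \cite{KNZ}. For the heat-conducting gas, Kawashima, Nakamura, Nishibata and Zhu \cite{KNNZ} constructed weak boundary layers and proved their stability, and Qin \cite{Qin} treated their superposition with a rarefaction wave. Wan, Wang and Zhao \cite{WWZ} allowed large perturbations when both waves are weak and the layer is non-degenerate. Boundary layers of large amplitude were recently classified in \cite{WWY}.

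For the Navier-Stokes-Maxwell equations on the whole line, wave patterns were studied in \cite{LYZ,YZ2}. The outflow problem is the subject of Yao and Zhu \cite{YZ}. Their main result \cite[Theorem 2.3]{YZ} is the stability of a boundary layer superposed with a 3-rarefaction wave, for $\varepsilon$ below an explicit constant. Their proof quotes the decay properties of both waves, and refers to \cite{Qin} for the fluid terms in the basic energy estimate. We know of no other proof. Here we prove the whole theorem, including those ingredients, using only textbook facts about differential equations. Three observations shorten the argument.

First, the terms of the entropy identity that are linear in the gradient of the profile are nonnegative whenever the gradient of its velocity and temperature lies in a certain cone. The rarefaction wave lies in this cone. So does the boundary layer, up to an error with small first moment. Hence these terms can be discarded pointwise. We need not split the half line or carry a weighted dissipation, and the energy estimates do not distinguish degenerate from non-degenerate layers.

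Second, all the errors of the profile, including the interaction of the two waves, are bounded by one function $\nu$, which depends on the rarefaction wave alone. The error terms are estimated once, in Lemma \ref{lem:err}.

Third, we differentiate the Maxwell equations in both $t$ and $x$. With the right weights, the sum of the two energy identities dissipates
\[
\varepsilon E_t^2+2\varepsilon uE_tE_x+E_x^2 .
\]
This form is positive definite exactly when $\varepsilon u^2<1$, and together with $J$ it controls all first derivatives of $E$ and $b$. It replaces the two coupled estimates for $E_x$ and $b_x$ in \cite{YZ}, and the three restrictions on $\varepsilon$ used to close them.

The remaining ingredients are known. The relative entropy is the one used in \cite{KMN,Qin}. Its electromagnetic part, the sign of its boundary flux and the substitution $E=J-ub$ come from \cite{YZ}. The expansion of a degenerate layer along a centre manifold, and the use of its sign, go back to \cite{KNNZ}; see also \cite{Qin}. The smooth rarefaction wave comes from \cite{MN,HQ}. The Poincar\'e-type inequality in Lemma \ref{lem:err} is standard for boundary layers \cite{KNZ,KNNZ}, and the estimate of the density gradient is Kanel's device \cite{Kan}.

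\medskip
\textbf{Notations:} We write $\|\cdot\|$ for the norm of $L^2(\mathbb{R}_+)$ and $\int$ for integration over $x\in\mathbb{R}_+$. The positive constants $c$, $C$, and those implied by $O(\cdot)$ or by the word ``small'', depend only on $R,\gamma,\mu,\kappa,\varepsilon,U_+$ and on the state $U_*$ and the exponent $q$ introduced below.

\section{Preliminaries and main results}

Let
\[
a(\theta)=\sqrt{\gamma R\theta},\qquad k(\theta)=\frac{(\gamma-1)\theta}{a(\theta)} .
\]
Thus $a$ is the sound speed, and $k$ is a positive multiple of $\sqrt\theta$. For $E=b=0$, system \eqref{NSM} reads $U_t+A(U)U_x=B[U]$, where
\[
A(U)=\begin{pmatrix}u&\rho&0\\ R\theta/\rho&u&R\\ 0&(\gamma-1)\theta&u\end{pmatrix},\qquad
B[U]=\Big(0,\ \frac{\mu u_{xx}}{\rho},\ \frac{\kappa\theta_{xx}+\mu u_x^2}{c_v\rho}\Big).
\]
We fix an intermediate state $U_*=(\rho_*,u_*,\theta_*)$ with $u_*<0$, and write $a_*=a(\theta_*)$, $a_+=a(\theta_+)$.

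\subsection{Boundary layer}

A boundary layer is a smooth solution $\tilde U=(\tilde\rho,\tilde u,\tilde\theta)(x)$, with $\tilde\rho,\tilde\theta>0$, of
\begin{equation}\label{BL}
A(\tilde U)\tilde U_x=B[\tilde U],\qquad (\tilde u,\tilde\theta)(0)=(u_-,\theta_-),\qquad \tilde U(\infty)=U_* .
\end{equation}
As in \cite{YZ}, its existence is a hypothesis of the stability theorem. The data for which it exists are described in \cite{KNNZ,WWY}. Put
\[
\delta=|u_--u_*|+|\theta_--\theta_*|,\qquad y(x)=\min\Big\{\delta,\frac1{1+x}\Big\},\qquad \omega(x)=\frac{y(x)}{(1+x)^2}.
\]
For $\delta\le1$ we have $y^3+\delta\e^{-cx}\le C\omega$.

\begin{lemma}\label{lem:BL}
If $\delta$ is small, then for every boundary layer there is a function $\beta(x)\ge0$ such that
\begin{equation}\label{BLest}
|\partial_x^n(\tilde U-U_*)|\le \frac{Cy}{(1+x)^n}\quad(n=0,1,2),\qquad
(\tilde u_x,\tilde\theta_x)=\beta\,\big(1,k(\theta_*)\big)+O(\omega).
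\end{equation}
\end{lemma}

\begin{proof}
The mass flux $j=\tilde\rho\tilde u=\rho_*u_*<0$ is constant, so it suffices to estimate $\tilde u$ and $\tilde\theta$. Set
\[
v=\tilde u-u_*,\qquad Z=\tilde\theta-\theta_*-k_0v-\frac{v^2}{2c_v},\qquad k_0=\frac{(\gamma-1)\theta_*}{|u_*|}.
\]
Integrating the balances of momentum and energy from infinity gives $\mu v_x=jv+\tilde p-p_*$ and $\kappa\tilde\theta_x=jc_v(\tilde\theta-\theta_*)+p_*v-jv^2/2$. The second equation says $\tilde\theta_x=-\lambda Z$ with $\lambda=c_v|j|/\kappa$. Therefore
\begin{equation}\label{ODE}
\mu v_x=\tilde\rho\Big(\frac{\gamma+1}2v^2+dv+RZ\Big),\qquad Z_x=-\lambda Z-Kv_x,
\end{equation}
where $\tilde\rho=j/(u_*+v)$, $K=k_0+v/c_v$ and $d=(u_*^2-a_*^2)/u_*$. The origin is an isolated equilibrium of this planar system.

With $s=c_v\ln\theta-R\ln\rho$, the entropy balance gives
\[
\int\Big(\frac{\mu\tilde u_x^2}{\tilde\theta}+\frac{\kappa\tilde\theta_x^2}{\tilde\theta^2}\Big)
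=j\big(s_*-\tilde s(0)\big)+\frac{\kappa\tilde\theta_x(0)}{\theta_-}=O(\delta).
\]
On a fixed small annulus about the origin the speed of \eqref{ODE} is bounded below. Crossing the annulus would thus contribute a fixed positive amount to the integral. So, for small $\delta$, the whole orbit lies in any prescribed neighbourhood of the origin.

Suppose that $d\ne0$. The linearization has determinant $-\lambda\rho_*d/\mu$, and its trace is negative if $d<0$. Hence the origin is hyperbolic, and an orbit that stays near it lies on the local stable manifold. This gives $|(v,Z)|\le C\delta\e^{-cx}$, and \eqref{BLest} follows with $\beta=0$.

Suppose that $d=0$, so that $k_0=k(\theta_*)$. One eigenvalue is negative, and the other is zero with eigenspace $\{Z=0\}$. The centre manifold theorem \cite[Chapter 1]{Carr} provides a locally invariant $C^2$ curve $Z=H(v)$ with $H(0)=H'(0)=0$. On this curve $v_x=G(v)$, where
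\[
\mu G=\tilde\rho\Big(\frac{\gamma+1}2v^2+RH\Big),\qquad \lambda H=-(K+H')G .
\]
Eliminating $H$, and using $K+H'=k_0+O(v)$, we get $cv^2\le G\le Cv^2$. Along our orbit put $Y=Z-H(v)$. Since \eqref{ODE} is affine in $Z$,
\begin{equation}\label{ODE2}
v_x=G+\frac{R\tilde\rho}{\mu}Y,\qquad
\tilde\theta_x=-\lambda(H+Y),\qquad
Y_x=-\Big(\lambda+(K+H')\frac{R\tilde\rho}{\mu}\Big)Y .
\end{equation}
Hence $|Y|\le C\delta\e^{-\lambda x}$. For a large constant $L$, the function $P=L\delta\e^{-\lambda x}-v$ satisfies
\[
P_x\le-cv^2-\delta\e^{-\lambda x}\le -c'P^2,\qquad P(\infty)=0 .
\]
It follows that $0\le P\le\min\{P(0),1/(c'x)\}\le Cy$, so $|v|\le Cy$. Now \eqref{BLest}, with $\beta=G(v)$, follows from \eqref{ODE2}, because $-\lambda H=(k_0+O(v))G$ and $G',H'=O(v)$.
\end{proof}

\subsection{Rarefaction wave}

We assume that either $U_*=U_+$, or $U_*$ is a subsonic or sonic state on the 3-rarefaction curve of $U_+$:
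\begin{equation}\label{R3}
\rho_*<\rho_+,\qquad \frac{\theta_*}{\rho_*^{\gamma-1}}=\frac{\theta_+}{\rho_+^{\gamma-1}},\qquad
u_*-\frac{2a_*}{\gamma-1}=u_+-\frac{2a_+}{\gamma-1},\qquad -a_*\le u_*<0 .
\end{equation}
Let $\mathcal U(w)$ be the curve through $U_+$ on which $\theta\rho^{1-\gamma}$ and $u-2a/(\gamma-1)$ are constant, parametrized by $w=u+a\in[w_*,w_+]$. Its tangent $\mathcal U'=\frac2{\gamma+1}(\rho/a,1,k)$ is an eigenvector of $A$ with eigenvalue $w$. The rarefaction wave is
\[
U^r(x/t)=\mathcal U\big(w^r(x/t)\big),\qquad w^r(z)=\min\{\max\{z,w_*\},w_+\}.
\]
Fix $q>1$ and let $0<\alpha<1$. Define $w(x,t)$ to be the solution of the Burgers equation, at time $1+t$, with initial value $w_0$:
\[
w(x,t)=w_0(\xi),\quad x=\xi+(1+t)w_0(\xi),\qquad
w_0(\xi)=w_*+\frac{w_+-w_*}{\Gamma(q+1)}\int_0^{\alpha\max\{\xi,0\}}z^q\e^{-z}\dd z .
\]
The smooth rarefaction wave is $\bar U=\mathcal U(w)$. Under \eqref{R3} we have $w_*\ge0$, so in both cases $\bar U(0,t)=U_*$. Moreover
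\begin{equation}\label{simple}
\bar U_t=-w\bar U_x=-A(\bar U)\bar U_x,\qquad \bar u_x=\frac{2w_x}{\gamma+1}\ge0,\qquad \bar\theta_x=k(\bar\theta)\bar u_x .
\end{equation}
The errors of the profile will be measured by
\[
\nu(x,t)=|w_{xx}|+w_x^2+\frac{w_x}{1+x}+\frac{w-w_*}{(1+x)^2}.
\]

\begin{lemma}\label{lem:RW}
We have $0\le w_x\le C\alpha$, $\sup_x|\bar U(x,t)-U^r(x/t)|\to0$ as $t\to\infty$, and
\begin{equation}\label{nu}
\int_0^\infty\big(\|\nu\|_{L^1}^{4/3}+\|\nu\|^2\big)\dd t\le C\alpha^{1/6}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume \eqref{R3}. Since $x_\xi=1+(1+t)w_0'$, we have $w_x=w_0'/x_\xi$ and $w_{xx}=w_0''/x_\xi^3$. Thus
\[
m(t):=\sup_x w_x\le\min\{C\alpha,(1+t)^{-1}\}.
\]
Like $w_0'$, the function $w_x$ first increases and then decreases, so $\int|w_{xx}|\le2m$. Also $\int w_x^2\le Cm$. As $w-w_*\le\min\{C,mx\}\le C(mx)^{7/8}$, an integration by parts gives
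\[
\int\frac{w_x}{1+x}=\int\frac{w-w_*}{(1+x)^2}\le Cm^{7/8}.
\]
So $\|\nu\|_{L^1}^{4/3}\le Cm^{7/6}$. Next, $\nu\le|w_{xx}|+mw_x+2m/(1+x)$ gives $\|\nu\|^2\le2\|w_{xx}\|^2+Cm^2$. Now \eqref{nu} follows from $\int_0^\infty m^{7/6}\dd t\le C\alpha^{1/6}$ and
\[
\int_0^\infty\|w_{xx}\|^2\dd t=\int_0^\infty\!\!\int_0^\infty\frac{(w_0'')^2}{x_\xi^5}\dd t\dd\xi
\le\int_0^\infty\frac{(w_0'')^2}{4w_0'}\dd\xi\le C\alpha^2 .
\]
The last integral converges because $q>1$.

Finally, $w^r(x/(1+t))-w(x,t)$ vanishes for $\xi\le0$ and equals $\min\{\xi/(1+t),\,w_+-w_0(\xi)\}$ for $\xi>0$. It therefore tends to zero uniformly. Replacing $1+t$ by $t$ changes $w^r$ by at most $w_+/t$.
\end{proof}

\subsection{Superposition of the boundary layer and rarefaction wave}

Let $\hat U=(\hat\rho,\hat u,\hat\theta)=\tilde U+\bar U-U_*$.

\begin{theorem}\label{main}
Let $u_*<0$, and suppose that $U_*=U_+$ or that \eqref{R3} holds. Assume
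\begin{equation}\label{eps}
\varepsilon\max\{u_*^2,\ u_+(u_++2a_+)\}<1 .
\end{equation}
There is $\varepsilon_1>0$ with the following property. If $\tilde U$ solves \eqref{BL} and
\[
\delta+\alpha+\big\|\big(U_0-\hat U(\cdot,0),E_0,b_0\big)\big\|_{H^1}\le\varepsilon_1,
\]
then \eqref{NSM}--\eqref{BC} has a unique global solution whose difference from $(\hat U,0,0)$ lies in the space $X([0,T])$ of Section \ref{sec:proof} for every $T$. It satisfies
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in\mathbb R_+}\Big(\big|U(x,t)-\tilde U(x)-U^r(x/t)+U_*\big|+|(E,b)(x,t)|\Big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorem 2.3 of \cite{YZ}. The layer may be degenerate, and the rarefaction wave may have any strength. The exponent $q$, which is left to be chosen in \cite{YZ}, may be any number greater than $1$. The restriction on $\varepsilon$ in \cite{YZ} is
\[
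64\,\varepsilon\Lambda<1,\qquad \Lambda=\max|u_\pm|\,\big(\max|u_\pm|+a(\max\theta_\pm)\big).
\]
It implies \eqref{eps}, since the maximum in \eqref{eps} is at most $4\Lambda$ once $\delta\le|u_*|/2$. The cases $U_*=U_+$ and $\delta=0$ give the results for a single wave, Theorems 2.1 and 2.2 of \cite{YZ}.
\end{remark}

\begin{remark}
If $u_+\le0$, then \eqref{eps} reduces to $|u_*|<\varepsilon^{-1/2}$: the gas is slower than the electromagnetic waves. This is the subcharacteristic condition of relaxation theory \cite{Whi}. We do not claim that \eqref{eps} is optimal.
\end{remark}

\section{Proof of the theorem}\label{sec:proof}

For small $\delta$, the profile $\hat U$ takes values in a fixed compact subset of $\{\rho>0,\ \theta>0\}$. Define $r_1,r_2,r_3$ by
\begin{align*}
(\hat\rho r_1,r_2,r_3)&=\hat U_t+A(\hat U)\hat U_x-B[\hat U]\\
&=\big(A(\hat U)-A(\tilde U)\big)\tilde U_x+\big(A(\hat U)-A(\bar U)\big)\bar U_x+B[\tilde U]-B[\hat U].
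\end{align*}
We have $|\hat U-\tilde U|\le C(w-w_*)$, $|\bar U_x|\le Cw_x$ and $|\bar U_{xx}|\le C(|w_{xx}|+w_x^2)$. By Lemma \ref{lem:BL}, $|\hat U-\bar U|\le C/(1+x)$ and $|\tilde U_x|+|\tilde U_{xx}|\le C/(1+x)^2$. The first component of $B$ is zero, so $r_{1x}$ contains no third derivatives. Hence
\begin{equation}\label{prof}
|(r_1,r_{1x},r_2,r_3)|\le C\nu,\qquad
|\hat U_x|^2+|\hat U_t|^2+|\hat U_{xx}|\le C(\omega+\nu),\qquad |\hat U_x|\le C(\delta+\alpha).
\end{equation}

We measure the density logarithmically, and set
\[
V=(\phi,\psi,\zeta,E,b),\qquad \phi=\ln(\rho/\hat\rho),\quad\psi=u-\hat u,\quad\zeta=\theta-\hat\theta,\qquad D=\partial_t+u\partial_x .
\]
The $H^1$ norms of $\phi$ and $\rho-\hat\rho$ are comparable when either is small. Subtracting the equations for $\hat U$ from those for $U$, we find
\begin{equation}\label{pert}
\left\{
\begin{aligned}
&D\phi+\psi_x=f,\\
&\rho D\psi+p\phi_x+R\rho\zeta_x-\mu\psi_{xx}=g,\\
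&c_v\rho D\zeta+p\psi_x-\kappa\zeta_{xx}=h,\\
&\varepsilon E_t-b_x+J=0,\qquad b_t-E_x=0,\\
&(\psi,\zeta,\sqrt\varepsilon E-b)(0,t)=0,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{fgh}
\begin{aligned}
f&=-\psi\hat\rho_x/\hat\rho-[r_1],\\
g&=-Jb-\rho(\psi\hat u_x+R\zeta\hat\rho_x/\hat\rho)+\big[\mu\hat u_{xx}(1-\e^\phi)-\rho r_2\big],\\
h&=J^2+\mu\psi_x(\psi_x+2\hat u_x)-\rho(R\zeta\hat u_x+c_v\psi\hat\theta_x)\\
&\qquad+\big[(\kappa\hat\theta_{xx}+\mu\hat u_x^2)(1-\e^\phi)-c_v\rho r_3\big].
\end{aligned}
\end{equation}
By \eqref{prof}, for $|V|\le1$ the terms in square brackets are $O(S)$, where
\[
S=\omega|V|+\nu .
\]
For a compact interval $I$ let
\[
X(I)=\big\{V\in C(I;H^1):\ V_t\in L^2(I;L^2),\ (\psi,\zeta)\in L^2(I;H^2)\big\},
\]
and define the dissipation
\[
\cD=\|(V_x,V_t,\psi_{xx},\zeta_{xx},J)\|^2+|V(0,t)|^2 .
\]

\begin{proposition}[A priori estimate]\label{prop}
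Assume \eqref{eps}. There is $\varepsilon_0>0$ such that, if $V\in X([0,T])$ solves \eqref{pert} and
\[
\tau:=\sup_{0\le t\le T}\|V(t)\|_{H^1}+\sqrt\delta+\alpha\le\varepsilon_0,
\]
then, with $V_0=V(\cdot,0)$,
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\|V(t)\|_{H^1}^2+\int_0^T\cD\dd t\le C\big(\|V_0\|_{H^1}^2+\alpha^{1/6}\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Small $H^1$ data give a unique solution on a time interval of fixed length. This standard fact is Lemma \ref{lem:loc} in the Appendix, and we decrease $\varepsilon_0$ so that it applies to data of norm at most $\varepsilon_0$. If $\varepsilon_1$ is small, then \eqref{apriori} improves $\tau\le\varepsilon_0$ to $\tau\le\varepsilon_0/2$. By continuity, the solution is global and \eqref{apriori} holds for all $T$.

We use the inequality
\begin{equation}\label{sob}
\|V\|_{L^\infty}^2\le2\|V\|\,\|V_x\| .
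\end{equation}
By \eqref{apriori}, it shows that $\|V(t)\|_{L^\infty}^4$ is integrable over $(0,\infty)$. Since $V_t\in L^2(0,\infty;L^2)$, it also gives $\|V(t)-V(t')\|_{L^\infty}^2\le C|t-t'|^{1/2}$. A uniformly continuous function in $L^4(0,\infty)$ tends to zero, so $\|V(t)\|_{L^\infty}\to0$. Together with Lemma \ref{lem:RW}, this proves \eqref{conv}.
\end{proof}

In the rest of this section we assume the hypotheses of Proposition \ref{prop}, with $\varepsilon_0$ small. Write $\bar a=a(\bar\theta)$. Both $\bar u^2$ and $\bar u(\bar u+2\bar a)$ are at most $u_*^2$ where $\bar u\le0$, and at most $u_+(u_++2a_+)$ where $\bar u>0$. Since $u$ and $\hat u$ equal $\bar u+O(\tau)$, condition \eqref{eps} gives
\begin{equation}\label{sub}
\sqrt\varepsilon\,|u|\le1-c,\qquad \sqrt\varepsilon\,|\hat u|\le1-c,\qquad \varepsilon\bar u(\bar u+2\bar a)\le1-c .
\end{equation}
The error terms will be bounded by
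\[
\cR=\tau\cD+\|\nu\|_{L^1}^{4/3}+\|\nu\|^2 .
\]

\begin{lemma}\label{lem:err}
We have
\[
\int|V|S+\int|\hat U_x|^2|V|^2+\|(f,f_x,g,h,bu_x,bu_t)\|^2\le C\cR .
\]
\end{lemma}

\begin{proof}
Since $y\le\sqrt\delta\,(1+x)^{-1/2}$, we have $\int(1+x)\omega\le2\sqrt\delta$. The inequality $|V(x,t)|\le|V(0,t)|+\sqrt x\,\|V_x\|$ then gives $\int\omega|V|^2\le C\tau\cD$. By \eqref{sob} and Young's inequality,
\[
\int\nu|V|\le\|V\|^2\|V_x\|^2+C\|\nu\|_{L^1}^{4/3}\le C\cR .
\]
Hence $\int|V|S+\|S\|^2\le C\cR$. By \eqref{prof}, $(|\hat U_x|^2+|\hat U_t|^2)|V|^2\le C|V|S$. Finally, as $|b|+|J|+|\hat U_x|\le C\tau$,
\[
|(f,f_x,g,h,bu_x,bu_t)|\le C\Big(S+(|\hat U_x|+|\hat U_t|)|V|+\tau|(\psi_x,\psi_t,J)|+\psi_x^2\Big),
\]
and $\|\psi_x^2\|^2\le2\|\psi_x\|^3\|\psi_{xx}\|\le\tau^2\cD$.
\end{proof}

\subsection{Zero-order energy estimates}

Let $\Phi(z)=z-1-\ln z$, and set
\[
\eta=\frac{\psi^2}2+R\hat\theta\,\Phi(\e^{-\phi})+c_v\hat\theta\,\Phi\Big(1+\frac\zeta{\hat\theta}\Big),\qquad
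M=\frac{\varepsilon E^2+b^2}2,\qquad
\cE_0=\int(\rho\eta+M+\varepsilon\hat uEb).
\]
By \eqref{sub}, $|\varepsilon\hat uEb|\le(1-c)M$. So $\cE_0$ is comparable to $\|V\|^2$.

\begin{lemma}\label{lem:0}
With $\cD_0=\|(\psi_x,\zeta_x,J)\|^2+|V(0,t)|^2$, we have $\cE_0'+c\cD_0\le C\cR$.
\end{lemma}

\begin{proof}
{\bf Step 1: the entropy identity.} Regard $\eta$ as a function of $(\phi,\psi,\zeta,\hat\theta)$. Then
\[
\rho\eta_\phi=R\hat\theta(\rho-\hat\rho),\qquad \eta_\psi=\psi,\qquad \eta_\zeta=c_v\zeta/\theta,\qquad
\eta_{\hat\theta}=R\Phi(\e^{-\phi})-c_v\Phi(\hat\theta/\theta).
\]
Multiply the first three equations of \eqref{pert} by $R\hat\theta(\rho-\hat\rho)$, $\psi$ and $\zeta/\theta$, respectively, and add them. Use the relations
\begin{gather*}
p-\hat p=R\hat\theta(\rho-\hat\rho)+R\rho\zeta,\qquad
D\hat\theta=\psi\hat\theta_x-(\gamma-1)\hat\theta\hat u_x+O(\omega+\nu),\\
(p-\hat p)_x=p\phi_x+R\rho\zeta_x+(p-\hat p)\hat\rho_x/\hat\rho+R(\rho-\hat\rho)\hat\theta_x,
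\end{gather*}
together with $(\zeta/\theta)_x=(\hat\theta\zeta_x-\zeta\hat\theta_x)/\theta^2$ and $\rho D\eta=(\rho\eta)_t+(\rho u\eta)_x$. The terms containing $\hat\rho_x$ cancel, and we obtain
\begin{equation}\label{fluid}
\begin{aligned}
&(\rho\eta)_t+\Big(\rho u\eta+(p-\hat p)\psi-\mu\psi\psi_x-\frac{\kappa\zeta\zeta_x}\theta\Big)_x
+\frac{\mu\hat\theta}\theta\psi_x^2+\frac{\kappa\hat\theta}{\theta^2}\zeta_x^2+\rho(\hat u_xQ_1+\hat\theta_xQ_2)\\
&\qquad=-Jb\psi+\frac\zeta\theta J^2+O\big(|V|S+|\hat U_x|\,|V|\,|(\psi_x,\zeta_x)|\big),
\end{aligned}
\end{equation}
where
\[
Q_1=\psi^2+\frac{R\zeta^2}\theta+(\gamma-1)\hat\theta\,\eta_{\hat\theta},\qquad
Q_2=\psi\Big(\frac{c_v\zeta}\theta-R(1-\e^{-\phi})-\eta_{\hat\theta}\Big).
\]

{\bf Step 2: both waves have the good sign.} Put $z=\zeta/\hat\theta$, and define $\sigma\ge0$ by $\sigma^2=\frac12R\hat\theta\,(z^2+(\gamma-1)\phi^2)$. Up to terms of third order in $(\phi,\psi,\zeta)$,
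\[
\eta_{\hat\theta}=\tfrac12(R\phi^2-c_vz^2),\qquad Q_1=\psi^2+\sigma^2,\qquad Q_2=c_v\psi\,\big(z-(\gamma-1)\phi\big).
\]
The omitted terms are $O(\tau)(\psi^2+\sigma^2)$. Since $c_v^2k(\hat\theta)^2=R\hat\theta/\gamma$ and $(z-(\gamma-1)\phi)^2\le\gamma(z^2+(\gamma-1)\phi^2)$,
\[
k(\hat\theta)\,\big|c_v\psi\,(z-(\gamma-1)\phi)\big|\le\sqrt2\,|\psi|\sigma\le\frac{\psi^2+\sigma^2}{\sqrt2}.
\]
As $\frac65<\sqrt2$, for small $\tau$ we conclude that
\begin{equation}\label{cone}
Q_1+k'Q_2\ge0\qquad\text{whenever } |k'|\le\tfrac65k(\hat\theta).
\end{equation}
By \eqref{BLest} and \eqref{simple},
\[
(\hat u_x,\hat\theta_x)=\beta\,\big(1,k(\theta_*)\big)+\bar u_x\big(1,k(\bar\theta)\big)+O(\omega),\qquad \beta\ge0,\quad\bar u_x\ge0 .
\]
Since $\theta_*\le\bar\theta\le\hat\theta+C\delta$, both $k(\theta_*)$ and $k(\bar\theta)$ are admissible in \eqref{cone}. Therefore
\begin{equation}\label{sign1}
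\hat u_xQ_1+\hat\theta_xQ_2\ge-C\omega|V|^2 .
\end{equation}

{\bf Step 3: the electromagnetic field.} The Maxwell equations give $M_t-(Eb)_x=-JE$ and $(\varepsilon Eb)_t-M_x=-Jb$. Add $\hat u$ times the second identity to the first. Since $E+\hat ub=J-\psi b$ and $\hat u_t=-w\bar u_x$, the result is
\begin{equation}\label{field}
(M+\varepsilon\hat uEb)_t-(Eb+\hat uM)_x+J^2+\tilde u_xM+\bar u_x(M+\varepsilon wEb)=Jb\psi .
\end{equation}
Substituting $E=-\bar ub+J+O(\tau|b|)$ and $w=\bar u+\bar a$, and using \eqref{sub}, we get
\[
M+\varepsilon wEb=\tfrac12\big(1-\varepsilon\bar u(\bar u+2\bar a)\big)b^2+O\big(J^2+|Jb|+\tau b^2\big)\ge-CJ^2 .
\]
As $\tilde u_x\ge-C\omega$ and $0\le\bar u_x\le C\tau$, it follows that
\begin{equation}\label{sign2}
\tilde u_xM+\bar u_x(M+\varepsilon wEb)\ge-C\omega|V|^2-C\tau J^2 .
\end{equation}

Now add \eqref{fluid} and \eqref{field}, so that the terms $Jb\psi$ cancel, and integrate in $x$. At $x=0$ we have $\psi=\zeta=0$ and $\sqrt\varepsilon E=b$. So the fluxes contribute to the left side
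\[
\Big(|u_-|\rho\eta+(\varepsilon^{-1/2}-|u_-|)\,b^2\Big)\Big|_{x=0}\ge c|V(0,t)|^2 .
\]
By \eqref{sign1}, \eqref{sign2} and Young's inequality,
\[
\cE_0'+c\cD_0\le C\int\big(|V|S+|\hat U_x|^2|V|^2+\tau J^2\big).
\]
Lemma \ref{lem:err} completes the proof.
\end{proof}

\subsection{High-order energy estimates}

The computations below are valid for $V\in X([0,T])$, as explained at the end of the Appendix. Put
\begin{gather*}
\cE_1=\frac12\int\big((b_x-J)^2+2\varepsilon E_x^2+b_x^2\big),\\
\cE_2=\int\Big(\frac{\mu\phi_x^2}{2\rho}+\psi\phi_x\Big),\qquad
\cE_3=\mu\|\psi_x\|^2+\kappa\|\zeta_x\|^2 .
\end{gather*}

\begin{lemma}\label{lem:1}
We have $\cE_1'+c\|(E_t,E_x,b_t,b_x)\|^2\le C(\cD_0+\cR)$.
\end{lemma}

\begin{proof}
Differentiate the two Maxwell equations in $t$ and multiply them by $\varepsilon E_t$ and $\varepsilon b_t$. Differentiate them in $x$ and multiply them by $E_x$ and $b_x$. Add the four results and integrate. Since $b_t=E_x$ and $b_x=\varepsilon E_t+J$, we get
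\[
\cE_1'+E_x(2\varepsilon E_t+J)\big|_{x=0}+\int(\varepsilon E_tJ_t+E_xJ_x)=0 .
\]
The same two relations give
\[
\varepsilon E_tJ_t+E_xJ_x=\big(\varepsilon E_t^2+2\varepsilon uE_tE_x+E_x^2\big)+\varepsilon E_t\,bu_t+E_x(bu_x+uJ).
\]
By \eqref{sub}, the quadratic form is at least $c(E_t^2+E_x^2)$. At $x=0$ the boundary condition gives $\sqrt\varepsilon E_t=b_t=E_x$. So the boundary term equals $2\sqrt\varepsilon E_x^2+JE_x\ge-C|V(0,t)|^2$. Young's inequality now yields
\[
\cE_1'+c\|(E_t,E_x)\|^2\le C\cD_0+C\|(bu_t,bu_x)\|^2 .
\]
The claim follows from Lemma \ref{lem:err} and the formulas for $b_t$ and $b_x$.
\end{proof}

\begin{lemma}\label{lem:2}
We have
\begin{align}
\cE_2'+c\|(\phi_t,\phi_x)\|^2&\le C(\cD_0+\cR),\label{E2}\\
\cE_3'+c\|(\psi_t,\zeta_t,\psi_{xx},\zeta_{xx})\|^2&\le C(\|\phi_x\|^2+\cD_0+\cR).\label{E3}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi=\phi_x/\rho$. The continuity equation gives $\rho D\chi=(D\phi)_x=(f-\psi_x)_x$. Adding $\mu$ times this to the second equation of \eqref{pert} removes $\psi_{xx}$:
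\[
\rho D(\psi+\mu\chi)+p\phi_x=g+\mu f_x-R\rho\zeta_x .
\]
Hence
\[
\rho D\Big(\frac\mu2\chi^2+\psi\chi\Big)+R\theta\phi_x^2=\chi(g+\mu f_x-R\rho\zeta_x)+\psi(f-\psi_x)_x .
\]
Integrate in $x$. The boundary term on the left is $\frac\mu2\rho|u_-|\chi^2\ge0$, and the last term becomes $\int\psi_x(\psi_x-f)$. Young's inequality, Lemma \ref{lem:err} and the equation $\phi_t=f-\psi_x-u\phi_x$ give \eqref{E2}.

Next, write the second and third equations of \eqref{pert} as
\begin{equation}\label{heat}
\begin{aligned}
\rho\psi_t-\mu\psi_{xx}&=F_1:=g-\rho u\psi_x-p\phi_x-R\rho\zeta_x,\\
c_v\rho\zeta_t-\kappa\zeta_{xx}&=F_2:=h-c_v\rho u\zeta_x-p\psi_x .
\end{aligned}
\end{equation}
Square them, divide by $\rho$ and $c_v\rho$ respectively, and integrate. Because $\psi$ and $\zeta$ vanish at $x=0$,
\begin{equation}\label{square}
\cE_3'+\int\Big(\rho\psi_t^2+\frac{\mu^2\psi_{xx}^2}\rho+c_v\rho\zeta_t^2+\frac{\kappa^2\zeta_{xx}^2}{c_v\rho}\Big)
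=\int\Big(\frac{F_1^2}\rho+\frac{F_2^2}{c_v\rho}\Big).
\end{equation}
Lemma \ref{lem:err} gives \eqref{E3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix a small constant $\ell>0$, independent of $\tau$, and let
\[
\cE=\cE_0+\ell(\cE_1+\cE_2)+\ell^2\cE_3 .
\]
Then $\cE$ is comparable to $\|V\|_{H^1}^2$, and Lemmas \ref{lem:0}--\ref{lem:2} give
\[
\cE'+c\cD\le C\tau\cD+C\big(\|\nu\|_{L^1}^{4/3}+\|\nu\|^2\big).
\]
For small $\varepsilon_0$ the term $C\tau\cD$ is absorbed by the left side. Integrating in time and using \eqref{nu}, we obtain \eqref{apriori}.
\end{proof}

\section{Appendix: Local solutions}

The local theory is standard, and it is used without proof in \cite{YZ}. We include the argument for completeness.

\begin{lemma}\label{lem:loc}
Let $\delta$ be small. There are $N_0,T_0>0$ such that, for every $t_0\ge0$, any datum $V(t_0)$ that satisfies the boundary conditions and has $\|V(t_0)\|_{H^1}\le N_0$ gives a unique solution of \eqref{pert} in $X(I)$, where $I=[t_0,t_0+T_0]$.
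\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of pairs $\Psi=(\psi,\zeta)$ with the given initial value and zero boundary value such that
\[
\sup_I\|\Psi\|_{H^1}^2+\int_I\|(\Psi_t,\Psi_{xx})\|^2\dd t\le N_1^2 .
\]
Here $N_1\le1$ is fixed so small that $\hat\theta+\zeta\ge c$. For small $N_0$ and $T_0$, this set contains the solution of the heat equation with these data.

Given $\Psi\in\mathcal B$, let $u=\hat u+\psi\in L^2(I;W^{1,\infty})$. Solve the linear equations
\begin{equation}\label{transport}
D\phi=f-\psi_x,\qquad
\big(\partial_t\pm\varepsilon^{-1/2}\partial_x\big)(\sqrt\varepsilon E\mp b)=-\varepsilon^{-1/2}(E+ub)
\end{equation}
along characteristics. Since $u(0,t)<0$, the only incoming quantity is $\sqrt\varepsilon E-b$, and its boundary value is prescribed. The solution lies in $C(I;H^1)$, with norm at most $C(N_0+T_0^{1/2})$.

With these functions, form $\rho=\hat\rho\e^\phi$ and $F_1,F_2$. By \eqref{sob}, $\|(F_1,F_2)\|^2\le C(1+\|\psi_{xx}\|)$, so $\int_I\|(F_1,F_2)\|^2\dd t\le CT_0^{1/2}$. Let $\Psi^\sharp$ solve the linear Dirichlet problem \eqref{heat} with this coefficient and these right sides. Identity \eqref{square} gives its existence, by the method of continuity. It also shows that $\Psi^\sharp\in\mathcal B$ when $N_0$ and $T_0$ are small.

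The set $\mathcal B$ is complete in the weaker norm $\|\Psi\|_*^2=\sup_I\|\Psi\|^2+\int_I\|\Psi_x\|^2\dd t$. Let $\Delta$ denote differences between quantities built from two elements of $\mathcal B$. The $L^2$ estimate for \eqref{transport} gives
\[
\sup_I\|\Delta(\phi,E,b)\|\le C\int_I\|\Delta\psi\|_{H^1}\dd t\le CT_0^{1/2}\|\Delta\Psi\|_* .
\]
Test the difference of the equations \eqref{heat} with $\Delta\Psi^\sharp$, and integrate by parts the terms containing $\Delta\phi_x$ and $\rho_t=-(\rho u)_x$. Using $\int_I\|\psi_x\|_{L^\infty}^2\dd t\le CT_0^{1/2}$ for the term $\Delta(\psi_x^2)$, we get $\|\Delta\Psi^\sharp\|_*\le CT_0^{1/4}\|\Delta\Psi\|_*$. So $\Psi\mapsto\Psi^\sharp$ is a contraction for small $T_0$, and its fixed point gives the solution. The same estimate, applied to two solutions on short time intervals, gives uniqueness.
\end{proof}

For a solution in $X(I)$, the functions $f_x-\psi_{xx}$, $J_x$ and $J_t$ belong to $L^2(I;L^2)$. Hence $\chi$ and the first derivatives of $\sqrt\varepsilon E\mp b$ solve scalar transport equations with speeds in $L^2(I;W^{1,\infty})$ and sources in $L^2(I;L^2)$. They are therefore absolutely continuous along almost every characteristic. The characteristics cross $x=0$ transversally, so these functions have traces there in $L^2(I)$. This justifies the product rules and the boundary terms in Lemmas \ref{lem:1} and \ref{lem:2}.

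\end{document}
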